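\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title{Skew morphisms, quotients, and the genera of regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skew morphisms were invented to describe regular Cayley maps, which are orientably-regular maps with simple underlying graphs. Conder and Ma showed that five sixths of all orientable surfaces carry an orientably-regular map with a simple underlying graph, and conjectured that all of them do. In this paper, we disprove their conjecture, and show that it nevertheless holds for a set of genera of density one. More precisely, the number of exceptional genera up to $X$ lies between constant multiples of $X/\log X$ and $X/\sqrt{\log X}$, and almost every orientable surface carries a chiral regular Cayley map for a cyclic group. The counterexamples are found by extending the quotient of a skew morphism of a cyclic group to all maps with simple underlying graphs.

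We also determine the density of the genus spectrum of non-orientable regular maps. Conder and Everitt proved in 1995 that over $77$ per cent of non-orientable surfaces carry a regular map, and infinitely many surfaces are known to carry none. We prove that almost every non-orientable surface carries a regular map. \\[0.4em]
\textit{Math.\ Subj.\ Class.\ (2020)\,: 20B25, 05C10, 57M15, 05E18}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ be a finite group. A permutation $\varphi$ of $B$ that fixes the identity is called a \emph{skew morphism} if there is a function $\pi\colon B\to\NN$ such that $\varphi(ab)=\varphi(a)\varphi^{\pi(a)}(b)$ for all $a,b\in B$. Skew morphisms correspond to the groups in which $B$ has a cyclic core-free complement. Jajcay and \v{S}ir\'a\v{n}~\cite{JajcaySiran} introduced them in order to recognise \emph{regular Cayley maps}. These are the orientably-regular maps with a simple underlying graph for which some group of orientation-preserving automorphisms acts regularly on the vertices.

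Most work on the subject fixes the group $B$. For cyclic groups, the regular Cayley maps were classified by Conder and Tucker~\cite{ConderTucker}, and skew morphisms in general have been studied in~\cite{Bachraty,Hu,KovacsNedela2011,KovacsNedela2017}, among many other papers. A central tool in~\cite{Bachraty} is the \emph{quotient} of a skew morphism of a cyclic group, which is obtained by factoring out the core of one factor in a product of two cyclic groups.

One can fix the surface instead, and ask whether it carries a regular map of a given kind at all. Every closed orientable surface carries an orientably-regular map, but the standard examples have loops or multiple edges. Conder, \v{S}ir\'a\v{n} and Tucker~\cite{CST} found infinitely many genera for which no reflexible map has a simple underlying graph, and infinitely many genera for which there is no chiral map. Conder and Ma~\cite{ConderMa} then constructed an orientably-regular map with a simple underlying graph for every genus $g\not\equiv 2\pmod 6$, and conjectured that such a map exists for every genus.

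For non-orientable surfaces the question is difficult even when multiple edges are allowed. Conder and Everitt~\cite{ConderEveritt} constructed regular maps for over $77$ per cent of all genera. In the other direction, Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n}~\cite{BNS} proved that there is no non-orientable regular map of genus $p+2$ if $p\neq 13$ is a prime congruent to $1$ modulo $12$, and further infinite families of gaps were found in~\cite{CNS,CPS}. All of these families have density zero. To the best of our knowledge, it was not known whether the gaps make up a positive proportion of all genera.

In this paper, we settle the conjecture of Conder and Ma, and we find the density of the genus spectrum in both settings. After collecting background material in Section~\ref{sec:prel}, we show in Section~\ref{sec:cyclic} that almost every orientable surface carries a chiral regular Cayley map for a cyclic group (Theorem~\ref{thm:cyclic}). In Section~\ref{sec:quo} we extend the quotient construction of~\cite{Bachraty} to all orientably-regular maps with simple underlying graphs, and we restrict the quotient when the automorphism group is close to a product of two cyclic groups. This is used in Section~\ref{sec:gaps} to prove that the conjecture is false (Theorem~\ref{thm:main}). In particular, infinitely many orientable surfaces carry no regular Cayley map for any group. Finally, in Section~\ref{sec:nonor} we prove that almost every non-orientable surface carries a regular map (Theorem~\ref{thm:nonor}).

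\section{Preliminaries}\label{sec:prel}

In this section, we fix our notation and state the known results that we need. All groups are finite, and $D_n$ denotes the dihedral group of order $2n$. For a prime $r$, we write $n_r$ for the largest power of $r$ dividing $n$. A property holds for \emph{almost all} positive integers if the exceptions have natural density zero.

We use the standard algebraic description of maps; see~\cite{BNS,CST}. An \emph{orientably-regular map} is given by a triple $(G;x,y)$, where $G=\langle x,y\rangle$ and $t=xy$ has order $2$, and every such triple gives a map. The orders $k$ of $x$ and $m$ of $y$ are the valency and the face length. The numbers of vertices, edges and faces are $V=|G|/k$, $E=|G|/2$ and $F=|G|/m$, and the genus $g\geq 0$ satisfies
\[
E-V-F=2g-2 .
\]
If $g\geq 2$, then $k\geq 3$, and $|G|\leq 84(g-1)$ by the Hurwitz bound. The map is \emph{reflexible} if some automorphism of $G$ inverts $x$ and fixes $t$, and \emph{chiral} otherwise.

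The \emph{core} of a subgroup is the largest normal subgroup of $G$ contained in it. The multiplicity of each edge is the order of $\langle x\rangle\cap\langle x\rangle^t$. This subgroup is normalised by $x$ and $t$, so it is the core of $\langle x\rangle$. Hence the underlying graph is simple if and only if $\langle x\rangle$ is core-free, and in this case we call the map \emph{simple}. A simple map is a regular Cayley map for $B$ if $\langle x\rangle$ has a complement isomorphic to $B$.

A \emph{non-orientable regular map} is given by a quadruple $(G;a,b,c)$, where $a$, $b$, $c$ and $ac$ are involutions, $G=\langle a,b,c\rangle$, and no homomorphism $G\to\{\pm1\}$ sends all three of $a,b,c$ to $-1$. Its valency $k$ and face length $m$ are the orders of $ab$ and $bc$. Its genus is $2-\chi$, where
\begin{equation}\label{eq:chi}
-\chi=\frac{|G|}{4}-\frac{|G|}{2k}-\frac{|G|}{2m}.
\end{equation}

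We will use the following four theorems.

\begin{theorem}[\cite{ConderMa}]\label{thm:CM}
If $g$ is a positive integer and $g\not\equiv2\pmod 6$, then there is a simple orientably-regular map of genus $g$.
\end{theorem}

\begin{theorem}[\cite{Lucchini}]\label{thm:Lucc}
A cyclic core-free subgroup $C$ of a non-trivial group $G$ satisfies $|C|<|G:C|$.
\end{theorem}

\begin{theorem}[\cite{ABG}]\label{thm:ABG}
A non-abelian simple group with no subgroup isomorphic to $\ZZ_2^3$ is isomorphic to $A_7$, $M_{11}$ or $\PSU_3(4)$, or to $\PSL_2(s)$, $\PSL_3(s)$ or $\PSU_3(s)$ for some odd prime power $s$.
\end{theorem}

\begin{theorem}[Linnik; see {\cite[Chapter 18]{IK}}]\label{thm:Linnik}
There is an absolute constant $c$ such that, for every $M\geq2$, each reduced residue class modulo $M$ contains a prime smaller than $M^c$.
\end{theorem}

We write $\Fit(G)$ for the Fitting subgroup of $G$, and $\Lambda(G)$ for the layer (the product of the components). Recall that an element centralising both $\Fit(G)$ and $\Lambda(G)$ lies in $\Fit(G)$; see~\cite[Chapter 9]{Isaacs}.

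The section ends with two elementary facts about divisors.

\begin{lemma}\label{lem:primes}
Fix positive integers $M$ and $z$. Then almost every positive integer has a prime divisor greater than $z$ in each reduced residue class modulo $M$.
\end{lemma}
\begin{proof}
The integers divisible by no member of a finite set $S$ of primes have density $\prod_{r\in S}(1-1/r)$. By Dirichlet's theorem, the sum of the reciprocals of the primes in a reduced class diverges. So the product can be made arbitrarily small with $S$ consisting of primes greater than $z$ in that class.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $U$ and $W$ be coprime positive integers, and let $\gcd(u,U)=\gcd(w,W)=1$. Then almost every positive integer is a product $XY$ of positive integers with $X\equiv u\pmod U$ and $Y\equiv w\pmod W$.
\end{lemma}
\begin{proof}
Write $n=n'n''n'''$, where all prime factors of $n'$ divide $U$, all prime factors of $n''$ divide $W$, and $n'''$ is coprime to $UW$. By Lemma~\ref{lem:primes}, almost every $n$ has a prime divisor $r$ coprime to $UW$ such that $rn''\equiv u\pmod U$ and $rw\equiv n'n'''\pmod W$. Then $r$ divides $n'''$, and we can take $X=rn''$ and $Y=n'n'''/r$.
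\end{proof}

\section{Genera of regular Cayley maps for cyclic groups}\label{sec:cyclic}

In this section, we show that cyclic groups alone supply maps for almost all genera.

\begin{theorem}\label{thm:cyclic}
For almost all $g$, the orientable surface of genus $g$ carries a chiral regular Cayley map for a cyclic group.
\end{theorem}

The maps that we need are balanced Cayley maps, that is, their skew morphisms are automorphisms. They are not new, and for cyclic groups they appear in the classification in~\cite{ConderTucker}. What matters here is that their genus depends on a prime divisor of $g-1$, which we are free to choose.

\begin{proposition}\label{prop:balanced}
Let $\ell=2s+1$ with $s\geq1$, let $r$ be a prime with $r\equiv1\pmod\ell$, and let $n$ be a positive integer coprime to $\ell$. Then there is a regular Cayley map for $\ZZ_r\times\ZZ_n$ of genus $r(sn-1)+1$. If $r$ does not divide $n$, then this map is chiral.
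\end{proposition}
\begin{proof}
Let $B=\ZZ_r\times\ZZ_n$, and let $u$ be a unit of order $2\ell$ modulo $r$. Define permutations of $B$, composed from left to right, by
\[
x\colon(z_1,z_2)\mapsto(uz_1,-z_2),\qquad t\colon(z_1,z_2)\mapsto(1-z_1,1-z_2).
\]
Then $x$ has order $2\ell$, and $x^\ell t$ is the translation by $(1,1)$. The elements $(1,1)$ and $(u,-1)$ generate $B$, since their sum generates $\ZZ_r\times\{0\}$. Hence $G=\langle x,t\rangle$ is $B\rtimes\langle x\rangle$. The subgroup $\langle x\rangle$ is core-free, because it is a point stabiliser in a faithful transitive action.

The element $y=x^{-1}t$ sends $(z_1,z_2)$ to $(1-u^{-1}z_1,1+z_2)$. As $-u^{-1}$ has order $\ell$, the order of $y$ is $\ell n$. So $V=rn$, $E=\ell rn$ and $F=2r$, which gives $g-1=r(sn-1)$.

If $r$ does not divide $n$, then $\ZZ_r$ is a normal Sylow subgroup of $G$. Since $\Aut(\ZZ_r)$ is abelian, each automorphism of $G$ sends $x$ to an element that acts on $\ZZ_r$ in the same way as $x$. But $u\neq u^{-1}$, so no automorphism inverts $x$.
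\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Fix an integer $z\geq 3$. We first choose $s$ such that
\begin{equation}\label{eq:s}
\sum_{r\mid s(2s+1)}\frac1r<\frac3z,
\end{equation}
where $r$ runs over primes. Consider the first $T$ positive integers $s\equiv-1\pmod{z!}$. No prime $r\leq z$ divides $s(2s+1)$ for any of them, and a prime $r>z$ does so for at most $2(T/r+1)$ of them. The mean value of the sum in~\eqref{eq:s} is therefore at most $2/z+O((\log T)/T)$, and so a suitable $s$ exists. Put $\ell=2s+1$.

Now consider the positive integers $N$ with the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\gcd(N,s)=\gcd(N+1,\ell)=1$;
\item $N\not\equiv-r\pmod{r^2}$ for every prime $r>z$; and
\item $N$ has a prime divisor greater than $z$ in each reduced class modulo $s\ell$.
\end{enumerate}
By~\eqref{eq:s}, property (i) fails on a set of density less than $3/z$. If (ii) fails for some $N\leq X$, then it fails for a prime $r\leq\sqrt X+1$, so it fails for at most $X/z+\sqrt X+1$ such $N$. By Lemma~\ref{lem:primes}, property (iii) holds for almost all $N$. So the integers with all three properties have lower density at least $1-4/z$.

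For such an $N$, choose a prime divisor $r>z$ with $r\equiv1\pmod\ell$ and $r\equiv-N\pmod s$. Then $n=(N+r)/(rs)$ is an integer, and $N=r(sn-1)$. As $rsn\equiv N+1\pmod\ell$, we see from (i) that $n$ is coprime to $\ell$, and by (ii) it is not divisible by $r$. Proposition~\ref{prop:balanced} now gives a chiral regular Cayley map for $\ZZ_{rn}$ of genus $N+1$. Since $z$ was arbitrary, the theorem follows.
\end{proof}

\section{Quotients of simple maps}\label{sec:quo}

Throughout this section, $(G;x,y)$ is a simple orientably-regular map of genus $g\geq2$. We let $K$ be the core of $\langle y\rangle$ in $G$, we put $H=G/K$, and we call $(H;xK,yK)$ the \emph{quotient} of the map. If $\langle y\rangle$ happens to be a complement for $\langle x\rangle$, then $K$ is the kernel of the skew morphism of $\langle y\rangle$ induced by $x$, and $H$ is the group that defines the quotient of this skew morphism in~\cite[Section 4]{Bachraty}. In general, we put
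\[
d=\frac{|G|}{\lcm(k,m,2)}\qquad\text{and}\qquad\Delta=\frac{|H|}{2}-\frac{|H|}{k}.
\]
Since $\langle x\rangle\cap\langle y\rangle$ is central, and hence trivial, we have $|G|\leq2d\,|\langle x\rangle\langle y\rangle|$. So when $d$ is small, $G$ is close to a product of two cyclic groups.

\subsection{Basic properties}

The use of the Euler characteristic to control Sylow subgroups, as in parts (a) and (b) of the next lemma, is taken from~\cite{BNS,CST}.

\begin{lemma}\label{lem:basic}
With the above notation:
\begin{enumerate}[label={\rm(\alph*)}]
\item $d$ divides $F$ and $2g-2$;
\item for each prime $r$, a Sylow $r$-subgroup of $G$ has a subgroup of index $d_r$ that lies in a conjugate of $\langle x\rangle$, $\langle y\rangle$ or $\langle t\rangle$; hence the Sylow $r$-subgroups of every section of $G$ have a cyclic subgroup of index at most $d_r$, and the order of every homomorphic image $\overline G$ of $G$ divides $d\lcm(|\overline x|,|\overline y|,2)$;
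\item the quotient is a map with valency $k$ and with $F$ faces, $\Delta$ is a positive integer, $F-\Delta\leq2$, and
\begin{equation}\label{eq:genus}
2g-2+F=|K|\,\Delta ;
\end{equation}
\item $|G:C_G(K)|\leq 2$, and if $K$ is not central, then $C_G(K)$ contains $y$ but neither $x$ nor $t$, so that $k$ and $F$ are even.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $d=\gcd(V,E,F)$. For (b), take the Sylow $r$-subgroup of whichever of $\langle x\rangle$, $\langle y\rangle$ and $\langle t\rangle$ has order with the largest $r$-part.

Every subgroup of $K$ is normal in $G$, so $\langle x\rangle\cap K=1$. Also $t\notin K$, for otherwise $G$ would be cyclic and $\langle x\rangle$ would be normal. Hence the quotient is a map with valency $k\geq3$. It has $V/|K|$ vertices, $E/|K|$ edges and $F$ faces. This gives~\eqref{eq:genus}, and shows that $F-\Delta$ is the Euler characteristic of the quotient, which proves (c). Finally, (d) holds because $G=\langle y,t\rangle$ and $y$ centralises $K$.
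\end{proof}

\begin{lemma}\label{lem:fitting}
Suppose that $d$ divides $2q$, where $q=1$ or $q$ is a prime with $q\geq7$. Then:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Fit(G)/K$ is the direct product of elementary abelian groups of orders dividing $4$ and $q^2$;
\item every element that centralises $K$, $\Fit(G)/K$ and $\Lambda(G)$ lies in $\Fit(G)$;
\item if $\Lambda(G)\neq1$, then $G/C_G(\Lambda(G))$ is almost simple with socle $\PSL_2(s)$, where $s$ is a prime or the square of a prime; moreover, $s=5$ if $q=1$, and otherwise $s$ belongs to
\[
\Sigma_q=\{5,\ q,\ q^2,\ 2q-1,\ 2q+1,\ 4q-1,\ 4q+1\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $K\leq\Fit(G)$. Let $r$ be a prime, and note that $d_r\in\{1,r\}$. By Lemma~\ref{lem:basic}(b), the $d_r$-th powers of the elements of $O_r(G)$ generate a normal subgroup of $G$ that lies in $\langle x\rangle$, $\langle y\rangle$ or $\langle t\rangle$. The subgroup $\langle x\rangle$ is core-free, and so is $\langle t\rangle$, since $G$ is not abelian. Hence these powers lie in $K$. Thus the Sylow $r$-subgroup of $\Fit(G)/K$ has exponent dividing $d_r$ and a cyclic subgroup of index at most $d_r$, and (a) follows.

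The elements described in (b) form a normal subgroup $C$ of $G$. The automorphisms of $\Fit(G)$ that are trivial on $K$ and on $\Fit(G)/K$ commute with each other. So the derived subgroup $C'$ centralises both $\Fit(G)$ and $\Lambda(G)$, and therefore $C'\leq\Fit(G)$. Then $[C',C]\leq K$ and $[K,C]=1$, so $C$ is nilpotent. This proves (b).

For (c), note that $G$ has no section isomorphic to $\ZZ_2^3$, by Lemma~\ref{lem:basic}(b). Every simple group in Theorem~\ref{thm:ABG} contains $\ZZ_2^2$, so $G$ has only one component. Hence $\overline G=G/C_G(\Lambda(G))$ is almost simple, with socle $S$ listed in that theorem. The Sylow $3$- and $5$-subgroups of $S$ are cyclic, which excludes $A_7$, $M_{11}$ and $\PSU_3(4)$. In odd characteristic $r$, the groups $\PSL_3(s)$ and $\PSU_3(s)$ have Sylow $r$-subgroups of exponent $r$ and order at least $r^3$, so they are excluded too. Thus $S=\PSL_2(s)$, and since $S$ has an elementary abelian subgroup of order $s$, either $s\geq 5$ is a prime or $s=q^2$ with $q>1$.

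Suppose that $s$ is a prime. Then $\overline G\leq\PGL_2(s)$, so each of $|\overline x|$ and $|\overline y|$ divides one of $s-1$, $s$ and $s+1$. Any two of these three numbers have greatest common divisor at most $2$. Hence one of them, say $u$, has greatest common divisor at most $2$ with $\lcm(|\overline x|,|\overline y|,2)$. But $u$ divides $|S|$, and so Lemma~\ref{lem:basic}(b) shows that $u$ divides $4q$. This gives the stated values of $s$.
\end{proof}

\subsection{Quotients of maps with small $d$}

For a prime $q\geq7$, define
\[
R(q)=96\,q^2\,|\GL_2(q)|\prod_{s\in\Sigma_q}(s^3-s),
\]
and note that $R(q)=O(q^{27})$.

\begin{proposition}\label{prop:bounded}
Let $q\geq7$ be a prime, and suppose that $d$ divides $2q$. Then $|H|$ divides $R(q)$. If also $K$ is central in $G$, then $|G|$ is bounded by a function of $q$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fitting}(a), the index of $K$ in $\Fit(G)$ divides $4q^2$. The groups of automorphisms that $G$ induces on $K$, on $\Fit(G)/K$ and on $\Lambda(G)$ have orders dividing $2$, $6\,|\GL_2(q)|$ and $2(s^3-s)$ for some $s\in\Sigma_q$, respectively. By Lemma~\ref{lem:fitting}(b), the index of $\Fit(G)$ in $G$ divides the product of these three numbers. Hence $|H|$ divides $R(q)$.

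If $K$ is central, then $|G:Z(G)|\leq R(q)$, and so $|G'|$ is bounded in terms of $q$ by Schur's theorem. Also $|G:G'|\leq2k\leq2R(q)$, since $G=\langle x,t\rangle$.
\end{proof}

When $d\leq2$ we can identify the quotient. This is closely related to the classification in~\cite{CST} of the maps with $|G|$ coprime to $g-1$, but we give a direct proof.

\begin{proposition}\label{prop:octa}
If $d\leq2$ and $K$ is not central in $G$, then the quotient is the octahedron, and $g=3|K|-3$.
\end{proposition}
\begin{proof}
Put $G^+=C_G(K)$ and $H^+=G^+/K$; these have index $2$ in $G$ and $H$. We use Lemma~\ref{lem:fitting} with $q=1$.

Suppose that $\Lambda(G)\neq1$. Then $G$ has $A_5$ or $S_5$ as a homomorphic image. In the first case it also maps onto $A_5\times\ZZ_2$, which contains $\ZZ_2^3$. In the second case, Lemma~\ref{lem:basic}(b) gives elements $\overline x,\overline y$ of $S_5$ such that $60$ divides $\lcm(|\overline x|,|\overline y|,2)$. Both are impossible, so $\Lambda(G)=1$.

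Let $W=\Fit(G)/K$, which is elementary abelian of order dividing $4$. Lemma~\ref{lem:fitting}(b) gives $C_H(W)\cap H^+\leq W$, and so $|C_H(W):W|\leq2$. We distinguish two cases.

\medskip\noindent
\textbf{Case (a)}: $H$ induces no automorphism of order $3$ on $W$
\medskip

Here $H$ is a $2$-group. Let $L$ be the largest subgroup of $K$ of odd order. Then $G/L$ is a $2$-group with a cyclic subgroup of index at most $2$. This cyclic subgroup is normal and contains $x^2L$, so $\langle x^2\rangle L$ is normal in $G$. Since $x^2$ centralises $L$ and $\langle x\rangle\cap L=1$, the subgroup $\langle x^2\rangle$ is the unique Sylow $2$-subgroup of $\langle x^2\rangle L$. It is therefore normal in $G$, and so $x^2=1$. This contradicts $k\geq3$.

\medskip\noindent
\textbf{Case (b)}: $H$ induces an automorphism of order $3$ on $W$
\medskip

Here $W\cong\ZZ_2^2$. If $C_H(W)$ had order $8$, then it would be abelian, and hence isomorphic to $\ZZ_4\times\ZZ_2$. Its squares would then form a subgroup of order $2$ in $W$ that is normal in $H$, which is impossible. So $C_H(W)=W$, and $H$ is isomorphic to $A_4$ or $S_4$. As $H^+$ has index $2$, we get $H\cong S_4$ and $H^+\cong A_4$.

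Now $xK$ is an odd permutation of order $k\geq3$, so $k=4$. The even permutation $yK$ has order $3$, for otherwise $yK$ and $tK$ would generate a $2$-group. Hence the quotient is the octahedron, with $\Delta=6$ and $F=8$, and~\eqref{eq:genus} gives $g=3|K|-3$.
\end{proof}

\section{Surfaces that carry no simple map}\label{sec:gaps}

In this section, we disprove the conjecture of Conder and Ma.

\begin{theorem}\label{thm:main}
Let $e(X)$ be the number of positive integers $g\leq X$ for which there is no orientably-regular map of genus $g$ with a simple underlying graph. Then there are positive constants $c_1$ and $c_2$ such that
\[
\frac{c_1X}{\log X}\leq e(X)\leq\frac{c_2X}{\sqrt{\log X}}
\]
for all sufficiently large $X$.
\end{theorem}

The upper bound is proved in Section~\ref{subsec:upper}. For the lower bound we use genera of the form $pq+1$, where $q$ is a fixed prime and $p$ is a large prime in a fixed residue class. We choose these primes in Section~\ref{subsec:choice}, and in Section~\ref{subsec:lower} we show that there is no simple map of such a genus.

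\subsection{The upper bound}\label{subsec:upper}

Suppose that there is no simple map of genus $g$. By Theorem~\ref{thm:CM} we have $g-1\equiv1\pmod6$. If $g-1$ had a prime divisor $r\equiv1\pmod3$, then $n=(g-1)/r+1$ would be coprime to $3$, and Proposition~\ref{prop:balanced} with $\ell=3$ would give a simple map of genus $r(n-1)+1=g$. So every prime divisor of $g-1$ is congruent to $2$ modulo $3$. By the standard upper bound sieve~\cite[Theorem 2.2]{HR}, the number of such $g\leq X$ is $O(X/\sqrt{\log X})$.

\subsection{The choice of primes}\label{subsec:choice}

Let $w>3$ be a prime. By Theorem~\ref{thm:Linnik} there is a prime $q<(12w^2)^c$ with
\begin{equation}\label{eq:q}
q\equiv1\pmod{w^2}\qquad\text{and}\qquad q\equiv11\pmod{12}.
\end{equation}
Then $R=R(q)$ is bounded by a fixed power of $w$. For every $\varepsilon>0$, an integer $n$ has $O(n^\varepsilon)$ divisors. So we may fix $w$ so large that $R$ has fewer than $w$ positive divisors. Note that $R>84q>w$.

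Let $M$ be $w$ times the largest divisor of $R!$ that is coprime to $w$. Thus $M$ is divisible by every positive integer up to $R$ that is not a multiple of $w^2$. Consider the following conditions on an integer $p$:
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{cond:1} $p\equiv-1\pmod M$;
\item\label{cond:2} $2pq+f\not\equiv0\pmod{w^2}$ for every positive divisor $f$ of $R$.
\end{enumerate}
There are $w$ classes modulo $wM$ that satisfy~\ref{cond:1}. They are all reduced, and they are distinct modulo $w^2$. Each divisor $f$ rules out at most one of them, so at least one class also satisfies~\ref{cond:2}. By the prime number theorem for arithmetic progressions, the lower bound in Theorem~\ref{thm:main} is a consequence of Proposition~\ref{prop:none} below.

\subsection{The lower bound}\label{subsec:lower}

We keep the notation of Section~\ref{subsec:choice}, and first show that $p$ plays no part in the automorphism group.

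\begin{lemma}\label{lem:p}
Let $p>84q$ be a prime satisfying {\rm\ref{cond:1}}. If $(G;x,y)$ is a simple map of genus $pq+1$, then $p$ does not divide $|G|$.
\end{lemma}
\begin{proof}
Suppose that it does. By the Hurwitz bound, $|G|/p\leq84q<p$, so $G$ has a normal Sylow subgroup $P$ of order $p$. Since $\langle x\rangle$ is core-free, $p$ does not divide $k$. Hence $p$ divides $V$ and $E$, and so it divides $F=E-V-2pq$. It follows that $p$ does not divide $m$.

The order of $G/C_G(P)$ divides both $p-1$ and $|G|/p$. By~\ref{cond:1} we have $p\equiv-1$ modulo $4$ and modulo every odd prime up to $84q$, so this order is at most $2$. Also $C_G(P)=P\times T$ for a normal subgroup $T$ of $G$. Hence $G/T$ is isomorphic to $\ZZ_p$ or $D_p$, and the images of $x$, $y$ and $t$ in it have order at most $2$. A product of two reflections is not a reflection, so one of these images is trivial and the other two are equal. They cannot generate $G/T$, which is a contradiction.
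\end{proof}

\begin{proposition}\label{prop:none}
If $p$ is a sufficiently large prime satisfying {\rm\ref{cond:1}} and {\rm\ref{cond:2}}, then there is no simple orientably-regular map of genus $pq+1$.
\end{proposition}
\begin{proof}
Suppose that $(G;x,y)$ is such a map, and use the notation of Section~\ref{sec:quo}. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:p}, the integer $d$ divides $2q$. So $|H|$ divides $R$, by Proposition~\ref{prop:bounded}. Since $|G|=2E>4pq$ and $p$ is large, the same proposition shows that $K$ is not central. Hence $k$ and $F$ are even, and $H^+=C_G(K)/K$ has index $2$ in $H$.

We have $p\equiv q\equiv-1\pmod3$, so the genus $pq+1$ is not divisible by $3$. By Proposition~\ref{prop:octa} it follows that $d>2$. Thus $q$ divides $d$, and therefore $F$ is a multiple of $2q$. Equation~\eqref{eq:genus} now reads
\begin{equation}\label{eq:pq}
2pq+F=|K|\,\Delta .
\end{equation}
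As $F$ divides $|H|$, it divides $R$. So by~\ref{cond:2}, the integer $\Delta$ is not divisible by $w^2$. Since $\Delta\leq R$, this means that $\Delta$ divides $M$, and then~\ref{cond:1} and~\eqref{eq:pq} show that $\Delta$ divides $F-2q$. If $F>2q$, then $F-\Delta\geq2q$, contrary to Lemma~\ref{lem:basic}(c). Hence
\[
F=2q\qquad\text{and}\qquad|K|\,\Delta=2q(p+1).
\]

Next, observe that
\[
\Delta=\frac{|H|}{k}\cdot\frac{k-2}{2}.
\]
If $k=2q$, then $\Delta$ is divisible by $q-1$, and hence by $w^2$. So $k\neq2q$. We will reach a contradiction by proving that $k=2q$.

Let $Y=\langle y\rangle/K$, and let $h=|Y|$. Then $Y$ is a cyclic subgroup of $H^+$ that is core-free and of index $2q$ in $H$. In particular $|H^+|=qh$, and $h<2q$ by Theorem~\ref{thm:Lucc}. There are two cases.

\medskip\noindent
\textbf{Case (a)}: $q$ divides $h$
\medskip

Here $h=q$, so $H^+$ has order $q^2$. It is not cyclic, because its subgroup $Y$ is not normal in $H$. Hence the order of every element of $H$ divides $2q$. As $k$ is even and $k\geq3$, we get $k=2q$.

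\medskip\noindent
\textbf{Case (b)}: $q$ does not divide $h$
\medskip

The number of Sylow $q$-subgroups of $H^+$ divides $h$, so it is $1$ or $q+1$. In the second case $h=q+1$, and exactly $q+1$ elements of $H^+$ do not have order $q$. These are the elements of $Y$, which is then normal in $H$. This is impossible, so $H^+=QY$ for a normal subgroup $Q$ of $H$ of order $q$.

We have $C_{H^+}(Q)=Q\times C_Y(Q)$. The second factor is characteristic in this group, so it is normal in $H$, and hence trivial. Thus $Y$ embeds in the cyclic group $H/C_H(Q)$, whose order divides $q-1$. This cyclic group is generated by the images of $x$ and $t$. It follows that $h$ divides $q-1$, and that the odd part of $h$ divides $k$.

Suppose that an odd prime $r$ divides $h$. Then $r$ divides $k$, and it divides neither $|H|/k=2qh/k$ nor $k-2$. So $r$ does not divide $\Delta$. But $r$ divides $p+1$ by~\ref{cond:1}, and therefore it divides $|K|$. The Sylow $r$-subgroups of $G$ are cyclic, since $d_r=1$, and all of them contain the normal subgroup of order $r$ in $K$. So this is the only subgroup of order $r$ in $G$. As $r$ divides $k$, it lies in $\langle x\rangle$, which contradicts the simplicity of the map.

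Hence $h$ is a power of $2$ dividing $q-1$, and so $h\leq2$ by~\eqref{eq:q}. The group $H$ has order $2qh$ and is generated by $yK$ and the involution $tK$. It follows that $h=2$ and that $H$ is dihedral of order $4q$. Then $xK=ty^{-1}K$ has order $2q$, so again $k=2q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The prime $w$ is really needed, since Proposition~\ref{prop:none} is false for $p\equiv-1\pmod{R!}$. To see this, let $v=q^2n$, and consider the permutations $x\colon z\mapsto-(1+qn)z$ and $t\colon z\mapsto1-z$ of $\ZZ_v$. Then $x$ has order $2q$ and $x^{-1}t$ has order $v$. So we obtain a regular Cayley map for $\ZZ_v$ of genus $pq+1$, where $p=nq(q-1)/2-1$.
\end{remark}

\section{Non-orientable surfaces}\label{sec:nonor}

In this section, we turn to non-orientable regular maps, with multiple edges allowed.

\begin{theorem}\label{thm:nonor}
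For almost all $g$, the non-orientable surface of genus $g$ carries a regular map.
\end{theorem}

The constructions are given in Section~\ref{subsec:families}, and the genera are counted in Section~\ref{subsec:count}.

\subsection{Families of maps}\label{subsec:families}

We start from products of two dihedral groups, which also occur in~\cite{BNS}. Let $j$ and $l$ be odd positive integers, let $D_j=\langle\sigma,\sigma'\rangle$ and $D_l=\langle\tau,\tau'\rangle$ be generated by reflections, and put
\[
a=(\sigma,1),\qquad b=(\sigma',\tau'),\qquad c=(1,\tau).
\]
All reflections in $D_j$ are conjugate, and the same is true in $D_l$. So $a$, $b$ and $c$ generate $D_j\times D_l$, and every homomorphism to $\{\pm1\}$ takes the same value at $b$ as at $ac$. We therefore have a non-orientable regular map $\mathcal D(j,l)$, with a group of order $4jl$, valency $2j$ and face length $2l$.

We enlarge this map by means of the parallel product of Wilson~\cite{Wilson}.

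\begin{lemma}\label{lem:join}
Let $(G;a,b,c)$ be a non-orientable regular map with valency $k$ and face length $m$. Let $A$ be a group generated by involutions $a'$, $b'$ and $c'$ with $a'c'=c'a'$, and let $T$ be a non-central minimal normal subgroup of $A$. Suppose that $(a'b')^k\neq1$, and that some homomorphism $G\to A/T$ sends $a$, $b$ and $c$ to $a'T$, $b'T$ and $c'T$. Then there is a non-orientable regular map with a group of order $|G||T|$, valency $\lcm(k,|a'b'|)$ and face length $\lcm(m,|b'c'|)$.
\end{lemma}
\begin{proof}
Let $G^*$ be the subgroup of $G\times A$ generated by $(a,a')$, $(b,b')$ and $(c,c')$. It projects onto both factors. The kernel of the projection onto $G$ has the form $1\times T_0$, where $T_0$ is a normal subgroup of $A$ contained in $T$. Since $(a'b')^k\in T_0$, we have $T_0=T$, and so $|G^*|=|G||T|$. Also $[T,A]=T$, so the kernel lies in the derived subgroup of $G^*$. Hence every homomorphism $G^*\to\{\pm1\}$ factors through $G$, and the new map is non-orientable.
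\end{proof}

Our first family will deal with Euler characteristics that are twice an odd number.

\begin{proposition}\label{prop:two}
Let $X$ and $Y$ be positive integers with $X\equiv1\pmod4$ and $Y\equiv1\pmod3$. Then there is a non-orientable regular map with $-\chi=4XY-2$.
\end{proposition}
\begin{proof}
Put $j=(X+1)/2$ and $l=2Y+1$, so that $j$ and $l$ are odd and $3$ divides $l$. In $A=S_4$, take $a'=(1\,2)(3\,4)$, $b'=(2\,3)$ and $c'=(1\,2)$, and let $T$ be the normal subgroup of order $4$. Then $a'b'$ has order $4$ and $b'c'$ has order $3$. Also $a'\in T$, and $A/T\cong D_3$ is an image of the factor $D_l$, with $\tau'\mapsto b'T$ and $\tau\mapsto c'T$. So Lemma~\ref{lem:join} applies to $\mathcal D(j,l)$. It gives a map with a group of order $16jl$, valency $4j$ and face length $2l$. By~\eqref{eq:chi} we have $-\chi=4jl-2l-4j=4XY-2$.
\end{proof}

In the second family, $h$ is a power of $2$ other than $2$. We put $\alpha=\beta=1$ if $h=1$, and $\alpha=h-1$ and $\beta=h+1$ if $h\geq4$.

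\begin{proposition}\label{prop:general}
Suppose either that $r=\ell=1$, or that $r$ and $\ell$ are odd primes not dividing $\alpha\beta$, with $r\equiv1\pmod\ell$. Let $J$ and $L$ be positive integers with
\[
J\equiv\alpha r\pmod{2\alpha^2r^2}\qquad\text{and}\qquad L\equiv\beta\ell\pmod{2\beta^2\ell^2}.
\]
Then there is a non-orientable regular map with $-\chi=hr(JL-J-L)$.
\end{proposition}
\begin{proof}
Put $j=J/(\alpha r)$ and $l=L/\beta$. These are odd integers, $j$ is coprime to $\alpha r$, and $l$ is a multiple of $\ell$ coprime to $\beta$. We enlarge $\mathcal D(j,l)$ in two steps.

If $r>1$, let $\zeta\in\FF_r$ have order $2\ell$, and let $b_0$ be the linear map $(z_1,z_2)\mapsto(\zeta z_2,\zeta^{-1}z_1)$ of $\FF_r^2$. Then $b_0$ is an involution that negates $v=(\zeta,-1)$. Let $A$ be the group generated by the affine involutions
\[
a'\colon z\mapsto-z,\qquad b'\colon z\mapsto b_0(z)+v,\qquad c'\colon(z_1,z_2)\mapsto(z_2,z_1).
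\]
Clearly $a'$ and $c'$ commute. The square of $a'b'$ is the translation by $2v$, so $a'b'$ has order $2r$. The linear part of $b'c'$ is diagonal with entries $\zeta^{-1}$ and $\zeta$, so $b'c'$ has a fixed point and has order $2\ell$. Since $c'$ interchanges the two eigenspaces of this diagonal map, the linear parts form an irreducible group. Hence the group $T$ of all translations is a non-central minimal normal subgroup of $A$.

The product of $-b_0$ and $c'$ has order $\ell$, which divides $l$. So the assignments $\sigma,\sigma'\mapsto-1$, $\tau'\mapsto-b_0$ and $\tau\mapsto c'$ define a homomorphism from $D_j\times D_l$ to the group $A/T$ of linear parts. It sends $a$, $b$ and $c$ to the linear parts of $a'$, $b'$ and $c'$. Also $(a'b')^{2j}\neq1$, as $r$ does not divide $j$. Lemma~\ref{lem:join} now gives a map with a group of order $4jlr^2$, valency $2jr$ and face length $2l$. If $r=1$, then $\mathcal D(j,l)$ itself has these parameters.

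If $h\geq4$, let $\xi$ and $\eta$ be elements of orders $h-1$ and $h+1$ in $\FF_{h^2}$, and consider the involutions
\[
a'=\begin{pmatrix}1&\xi+\xi^{-1}\\0&1\end{pmatrix},\qquad
b'=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
c'=\begin{pmatrix}1&\eta+\eta^{-1}\\0&1\end{pmatrix}
\]
in the simple group $\SL_2(h)$. Again $a'$ and $c'$ commute. The traces of $a'b'$ and $b'c'$ are $\xi+\xi^{-1}$ and $\eta+\eta^{-1}$, so their orders are $\alpha$ and $\beta$. The dihedral subgroup $\langle b',c'\rangle$ of order $2(h+1)$ is maximal in $\SL_2(h)$, by Dickson's classification~\cite[II.8.27]{Huppert}, and it has no element of order $h-1$. So the three involutions generate $\SL_2(h)$. Since $\alpha\geq3$ is coprime to $2jr$, we can apply Lemma~\ref{lem:join} to the map just constructed, with $A=T=\SL_2(h)$.

In all cases we end with a map of valency $2J$ and face length $2L$, whose group has order $4jlr^2\cdot h\alpha\beta=4hrJL$. The result follows from~\eqref{eq:chi}.
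\end{proof}

The integer $JL-J-L$ is always congruent to $3$ modulo $4$. The purpose of the prime $r$ is to reach the other odd class.

\subsection{Counting the genera}\label{subsec:count}

\begin{proof}[Proof of Theorem~\ref{thm:nonor}]
Call a positive integer $N$ a \emph{gap} if there is no non-orientable regular map with $-\chi=N$. The multiples of $2^f$ have density $2^{-f}$, which tends to $0$ as $f$ grows. So it is enough to show, for each fixed power $h$ of $2$, that the gaps of the form $hn$ with $n$ odd have density zero.

For $h=2$, this follows from Proposition~\ref{prop:two} and Lemma~\ref{lem:factor}, applied to the integer $(N+2)/4$ with $U=4$ and $W=3$.

Now let $h\neq2$, and fix $r$ and $\ell$ as in Proposition~\ref{prop:general}. Writing $J=2X+1$ and $L=2Y+1$, we have $JL-J-L=4XY-1$, and the conditions on $J$ and $L$ become
\[
X\equiv\frac{\alpha r-1}{2}\pmod{\alpha^2r^2}\qquad\text{and}\qquad Y\equiv\frac{\beta\ell-1}{2}\pmod{\beta^2\ell^2}.
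\]
The two moduli are coprime and both classes are reduced. By Lemma~\ref{lem:factor}, we conclude that
\begin{equation}\label{eq:almost}
\text{$hr(4u-1)$ is not a gap, for almost all $u\in\NN$.}
\end{equation}
Taking $r=\ell=1$, we see that the gaps $hn$ with $n\equiv3\pmod4$ have density zero.

It remains to consider $n\equiv1\pmod4$. Fix an odd prime $\ell$ not dividing $\alpha\beta$. Let $S$ be a finite set of primes $r>\alpha\beta$ with $r\equiv1\pmod\ell$ and $r\equiv3\pmod4$. If some $r\in S$ divides $n$, then $n/r\equiv3\pmod4$. So by~\eqref{eq:almost}, the gaps $hn$ with $n\equiv1\pmod 4$ and $n$ divisible by a member of $S$ have density zero. The integers divisible by no member of $S$ have density $\prod_{r\in S}(1-1/r)$, and as in Lemma~\ref{lem:primes} we can make this arbitrarily small. This completes the proof.
\end{proof}

\subsection{Remaining questions}

Our proof of Theorem~\ref{thm:main} gives very large counterexamples. We have not found the smallest genus for which there is no simple map, nor the true order of growth of $e(X)$. The maps in Section~\ref{subsec:families} have multiple edges whenever $j>1$, so Theorem~\ref{thm:nonor} leaves open whether almost every non-orientable surface carries a regular map with a simple underlying graph.

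\end{document}
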